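\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\zero}{\mathbf 0}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\psum}{\sideset{}{'}\sum}
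\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[A short route from Stark's conjecture to Zauner's]{A short proof that the Stark and twisted convolution conjectures imply Zauner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Appleby, Flammia and Kopp showed that the rank one Stark conjecture for real quadratic fields, together with a quadratic identity for the Shintani--Faddeev cocycle, yields $d^2$ equiangular lines in $\C^d$ for every $d$, as well as analogous families of $r$-dimensional subspaces. We give a short, self-contained proof of their theorem, with the same hypotheses and the same explicit projectors, for all admissible ranks and all conductors. The main step is to relate the cocycle to Stark units, which we do by comparing its values at opposite characteristics. Their product is a theta multiplier. Their quotient comes from a sum over a single cone, which Taylor's theorem continues to $s=0$. The proof needs no double sine or double gamma function, no continued fractions, and no ideal theory of non-maximal orders.
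\end{abstract}

\maketitle

\section{Introduction}

A SIC is a family of $d^2$ equiangular lines in $\C^d$, the largest number that the dimension allows. SICs first drew attention as measurements in quantum theory \cite{Zauner,RBSC}. Stark's conjectures \cite{Stark} come from a different subject: they predict that certain derivatives of partial zeta functions are logarithms of algebraic units. Class fields of real quadratic fields were recognized in the known SICs in \cite{AFMY}, and Stark units in \cite{KoppSIC}. Appleby, Flammia and Kopp \cite{AFK} turned these observations into a conditional construction in every dimension $d>3$. This paper gives a short proof that their construction works.

\begin{defn}[$r$-SIC]
An \emph{$r$-SIC} in dimension $d$ consists of $d^2$ distinct Hermitian projectors $\Pi_i$ of rank $r$ on $\C^d$ for which $\Tr(\Pi_i\Pi_j)$ takes one value on all pairs $i\ne j$.
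\end{defn}

\begin{conj}[Zauner]\label{conj:zauner}
There is a $1$-SIC in every dimension.
\end{conj}

The theorem to be proved is the following. Its hypotheses are stated in Section~\ref{ssec:conj}, and its explicit form in Section~\ref{ssec:main}.

\begin{thm}[Appleby--Flammia--Kopp]\label{thm:main}
Assume the Stark Conjecture and the Twisted Convolution Conjecture. Then Conjecture~\ref{conj:zauner} holds. Moreover, there is an $r$-SIC in dimension $d$ whenever $0<r<(d-1)/2$ and $r(d-r)$ divides $d^2-1$.
\end{thm}

The original proof rests on Kopp's limit formula \cite[Thm.~1.1]{Kopp}, the main result of a separate long paper. That formula is derived from Shintani's double sine formula \cite{Shintani}, in the version of Tangedal \cite{Tangedal}, by telescoping along a continued fraction. Its application involves ray class monoids of orders and a further product formula that lowers the conductor. Radchenko and Wheeler \cite[\S2.3]{RW} give a shorter account for the absolute values attached to the maximal order. They also use continued fractions, and they quote the formulas of Shintani and Yamamoto \cite{Yam08}.

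There has since been progress on the hypotheses. In \cite{RW} the cocycle values are shown to be algebraic, and the convolution identity is proved in rank one. The identity is extended to all ranks, for one shift, in \cite{AFK2}, which refers back to \cite{AFK} for the passage to projectors. A proof of the required Stark reciprocity laws has also been announced, as reported in \cite{VO}; we have not examined it. Our subject is the implication in Theorem~\ref{thm:main}, and we use none of the results mentioned in these two paragraphs.

Three observations make the proof short.
\begin{enumerate}
\item One needs only the product and the quotient of the cocycle values at $\bv$ and $-\bv$. The product is classical. The quotient is a sum over one cone with \emph{odd} periodic coefficients, and oddness lets us handle such sums at $s=0$ without evaluating them (Lemma~\ref{lem:cone}).
\item This calculation applies to any coset of any lattice in the field. Such a coset is a finite union of cosets of an ideal of the maximal order, so all conductors are treated at once.
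\item The phase in \cite{AFK} is a single Gaussian (Lemma~\ref{lem:phase}). This removes the long analysis of parities.
\end{enumerate}
Our only analytic inputs beyond calculus and basic complex analysis are the Lipschitz summation formula, the continuation of the Hurwitz zeta function, and the transformation laws of $\eta$ and $\vartheta_1$.

The construction, and the plan of forming an idempotent and then conjugating it, belong to \cite{AFK}. Theorem~\ref{thm:limit} restates results of \cite{Kopp} for cosets of lattices; our contribution there is the proof. Two of its steps use known ideas. The comparison of half-plane sums by means of the Lipschitz formula goes back to Lewittes \cite{Lewittes} and Berndt \cite{Berndt}, and Arakawa \cite{Arakawa} applied it to real quadratic fields. The comparison of cones in adjacent quadrants is due to Yamamoto \cite[\S5.2]{Yam10}. The matrix identities of Lemma~\ref{lem:matrix} also appear in \cite{AFK,AFK2}.

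\subsection{Displacement operators and fiducials}

We write $e(z)=e^{2\pi iz}$ and $\la\bp,\bu\ra=p_2u_1-p_1u_2$. In dimension $d$, put $\xi=-e^{\pi i/d}$ and $\omega=\xi^2$. The order of $\xi$ is $\bar d$, where $\bar d=d$ for odd $d$ and $\bar d=2d$ for even $d$.

\begin{defn}[Displacement operators, fiducial]
Let $|k\ra$, $k\in\Z/d\Z$, be the standard basis of $\C^d$. For $\bp\in\Z^2$ put $D_\bp|k\ra=\xi^{p_1p_2+2kp_2}|k+p_1\ra$. A projector $\Pi$ is an \emph{$r$-SIC fiducial} if the operators $D_\bp\Pi D_\bp^\dagger$, $\bp\in\Z^2/d\Z^2$, form an $r$-SIC.
\end{defn}

The definition gives $\Tr D_\bp=0$ for $\bp\notin d\Z^2$, and
\begin{equation}\label{eq:D}
D_\bp D_\bu=\xi^{\la\bp,\bu\ra}D_{\bp+\bu},\qquad D_\bp^\dagger=D_{-\bp},\qquad D_{\bp+d\bk}=\xi^{d\la\bp,\bk\ra}D_\bp .
\end{equation}

\subsection{Values of the Shintani--Faddeev cocycle}\label{ssec:cocycle}

Let $A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL_2(\Z)$ have trace greater than $2$. Write $j_A(\tau)=\gamma\tau+\delta$ and $A\tau=(\alpha\tau+\beta)/j_A(\tau)$, and let $\rho$ be either fixed point of $A$. Then $K=\Q(\rho)\subset\R$ is a real quadratic field, whose conjugation we denote by $x\mapsto x'$. The eigenvalue $\varepsilon=j_A(\rho)$ is a totally positive unit different from $1$. Put
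\[
\bv[\tau]=v_2\tau-v_1,\qquad \varpi(z,\tau)=\prod_{k\ge0}\bigl(1-e(z+k\tau)\bigr),
\]
the product being defined for $\tau$ in the upper half-plane $\HH$.

\begin{defn}[Cocycle values]\label{def:S}
For $\bv\in\Q^2\setminus\Z^2$ with $A\bv-\bv\in\Z^2$, and for $\bv=\zero$, set
\[
S_A^{\bv}(\rho)=\lim_{\tau\to\rho}\frac{\varpi(\bv[A\tau],A\tau)}{\varpi(\bv[\tau],\tau)},\qquad
S_A^{\zero}(\rho)=\lim_{\tau\to\rho}\,\lim_{z\to0}\frac{\varpi(z/j_A(\tau),A\tau)}{\varpi(z,\tau)},
\]
where $\tau$ tends to $\rho$ within $\HH$.
\end{defn}

\begin{rmk}
In \cite{AFK,Kopp} these values are written with the letter shin and are defined by continuing the same quotients to $\rho$. We prove in Theorem~\ref{thm:limit} that the limits exist and are nonzero. Substituting $A\tau$ for $\tau$ then gives $S_{A^{-1}}^\bv(\rho)=1/S_A^\bv(\rho)$.
\end{rmk}

The function $\eta(\tau)=e(\tau/24)\varpi(\tau,\tau)$ obeys Dedekind's law \cite[Ch.~9]{Rademacher}
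\begin{equation}\label{eq:eta}
\eta(A\tau)=\psi\sqrt{j_A(\tau)}\,\eta(\tau).
\end{equation}
Here the square root is principal and $\psi=e^{\pi i\Psi(A)/12}$, where $\Psi(A)\in\Z$ is the Rademacher invariant.

\subsection{Admissible tuples and normalized ghost overlaps}

\begin{defn}[Admissible tuple]
A tuple $(d,r,Q)$ is \emph{admissible} if
\begin{enumerate}
\item $d,r$ are integers with $0<r<(d-1)/2$, and $n=(d^2-1)/(r(d-r))$ is an integer;
\item $Q(x,y)=ax^2+bxy+cy^2$ is a primitive integral form whose discriminant $\Delta$ satisfies $n(n-4)=h^2\Delta$ for a positive integer $h$.
\end{enumerate}
\end{defn}

The first condition forces $n>4$, so $\Delta$ is positive and not a square. Put $t=n-2$ and $r_*=d-r$, and define $r_0=0$, $r_1=1$, $r_{k+1}=tr_k-r_{k-1}$. By Lemma~\ref{lem:matrix}, $(r,r_*)=(r_m,r_{m+1})$ for a unique $m\ge1$. Set
\[
L=\frac t2\,I+h\begin{pmatrix}-b/2&-c\\ a&b/2\end{pmatrix},\qquad A=L^{2m+1},\qquad \rho=\frac{-b+\sqrt\Delta}{2a}.
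\]
The same lemma shows that $A$ and $\rho$ are as in Section~\ref{ssec:cocycle} and that $A\equiv I\pmod d$.

\begin{defn}[Phase, normalized ghost overlaps]\label{def:nu}
For $\bp\in\Z^2$ put
\[
\phi_\bp=(-1)^{d+(1+d)(1+p_1)(1+p_2)}\,\psi^{-1}\xi^{-rhQ(\bp)} .
\]
If $\bp\notin d\Z^2$ or $\bp=\zero$, put $\nu_\bp=\phi_\bp\,S_A^{\bp/d}(\rho)$.
\end{defn}

\begin{rmk}
In the notation of \cite{AFK}, $n=d_j+1$, $h=f_j/f$, $A=A_t$ and $\nu_\bp=\tilde\nu_\bp(t)$. The equality $A=A_t$ is checked after Lemma~\ref{lem:matrix}.
\end{rmk}

\subsection{The two conjectures}\label{ssec:conj}

Let $\fm$ be a nonzero ideal of the maximal order $\OO_K$ of a real quadratic field $K\subset\R$. Two ideals prime to $\fm$ are in the same \emph{ray class modulo $\fm\infty_2$} if their quotient has a generator $x$ with $x\equiv1\pmod{\fm}$, in the multiplicative sense, and $x'>0$. For such a class $\A$, let $\zeta(s,\A)$ be the continuation of $\sum\Nm(\fa)^{-s}$, summed over the integral ideals in $\A$. We take the first hypothesis in the form used in \cite[Conj.~2.7]{AFK}.

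\begin{conj}[Stark Conjecture]\label{conj:stark}
If $\fm\ne\OO_K$, the numbers $u_\A=\exp(-2\zeta'(0,\A))$ are units of the ray class field modulo $\fm\infty_2$, and the Artin symbol of a class $\mathcal B$ sends $u_\A$ to $u_{\A\mathcal B}$. Moreover, $|g(u_\A)|=1$ for each $g\in\Gal(\overline\Q/\Q)$ that is nontrivial on $K$.
\end{conj}

Only the algebraicity of $u_\A$ and the last assertion will be used.

\begin{defn}[Shift]
A \emph{shift} for an admissible tuple is an integer $\lambda$, taken modulo $d$, such that $2\lambda+t$ is prime to $d$ and
\begin{equation}\label{eq:tci}
\sum_{\bu\in\mathcal I_\bp}\omega^{r\la\bp,(\lambda I+L)\bu\ra}\,S_A^{\bu/d}(\rho)\,S_{A^{-1}}^{(\bu-\bp)/d}(\rho)=0\qquad\text{for all }\bp\in\Z^2\setminus d\Z^2 .
\end{equation}
Here $\mathcal I_\bp$ is a set of representatives of $\Z^2/d\Z^2$ that includes $\zero$ and $\bp$.
\end{defn}

\begin{conj}[Twisted Convolution Conjecture, {\cite[Conj.~1.35]{AFK}}]\label{conj:tcc}
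Both $0$ and $1$ are shifts for each admissible tuple, and the set of shifts depends only on $d$, $r$ and $\Delta$.
\end{conj}

Only the existence of a shift will be used.

\subsection{The main theorems}\label{ssec:main}

The three theorems below are Theorems~1.39(1), 1.45 and~1.46 of \cite{AFK}. Theorem~\ref{thm:main} is deduced from them in Section~\ref{ssec:live}.

\begin{thm}\label{thm:circle}
Assume Conjecture~\ref{conj:stark}. For all $A$, $\rho$ and $\bv\notin\Z^2$ as in Definition~\ref{def:S}, the number $S_A^\bv(\rho)$ is algebraic, and $|g(S_A^\bv(\rho))|=1$ for each $g\in\Gal(\overline\Q/\Q)$ that is nontrivial on $\Q(\rho)$.
\end{thm}

The proof is in Section~\ref{ssec:stark}.

\begin{defn}[Fiducial datum]
A \emph{fiducial datum} $(d,r,Q,G,g)$ consists of an admissible tuple, a matrix $G\in\GL_2(\Z/\bar d\Z)$ such that
\begin{equation}\label{eq:twist}
\kappa\det G\equiv1\pmod{\bar d},\qquad \kappa=r(2\lambda+t+d),
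\end{equation}
for some shift $\lambda$, and an element $g\in\Gal(\overline\Q/\Q)$ with $g(\sqrt\Delta)=-\sqrt\Delta$. To it we attach
\begin{equation}\label{eq:ghost}
\tilde\Pi=\frac rd\,I+\frac{1}{d\sqrt n}\,W,\qquad W=\sum_{\bp}\nu_{G\bp}D_\bp ,
\end{equation}
where $\bp$ runs over representatives of the nonzero classes of $\Z^2/d\Z^2$.
\end{defn}

\begin{thm}\label{thm:ghost}
For each fiducial datum, $\tilde\Pi$ is a ghost $r$-SIC fiducial. That is, the numbers $\nu_\bp$ with $\bp\notin d\Z^2$ are real, have period $\bar d$ and satisfy $\nu_\bp\nu_{-\bp}=1$; the sum $W$ does not depend on the representatives; and $\tilde\Pi$ is an idempotent of rank $r$.
\end{thm}

\begin{thm}\label{thm:live}
Assume Conjecture~\ref{conj:stark}, or just the conclusion of Theorem~\ref{thm:circle}. For each fiducial datum, $\tilde\Pi$ has algebraic entries and $\Pi=g(\tilde\Pi)$ is an $r$-SIC fiducial.
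\end{thm}

These two theorems are proved in Sections~\ref{ssec:ghost} and~\ref{ssec:live}.

\section{The Shintani--Faddeev cocycle and Stark units}

In this section we evaluate the cocycle unconditionally and then deduce Theorem~\ref{thm:circle}. Let $A,\rho,K,\varepsilon$ and $\bv\notin\Z^2$ be as in Section~\ref{ssec:cocycle}. Put $X_\tau=\bv[\tau]+\Z\tau+\Z$. The identity $(A\bu)[A\tau]=\bu[\tau]/j_A(\tau)$ gives
\begin{equation}\label{eq:X}
j_A(\tau)X_{A\tau}=X_\tau,\qquad\text{and in particular}\qquad \varepsilon X_\rho=X_\rho .
\end{equation}
For a coset $X\not\ni0$ of a lattice in $K$, and any totally positive unit $\varepsilon\ne1$ with $\varepsilon X=X$, define
\[
Z_{X,\varepsilon}(s)=\sum_{x\in X/\la\varepsilon\ra}\sgn(x')\,|xx'|^{-s}\qquad(\re s>1).
\]
Finally, put $\chi(\bk)=(-1)^{k_1+k_2+k_1k_2}$ for $\bk\in\Z^2$.

\begin{thm}\label{thm:limit}
The limits in Definition~\ref{def:S} exist, and $S_A^\zero(\rho)=\psi\varepsilon^{-1/2}$. For $\bv\notin\Z^2$ the value $S_A^\bv(\rho)$ depends only on $\bv$ modulo $\Z^2$. With $\bk=A\bv-\bv$, it satisfies
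\begin{align}
S_A^\bv(\rho)\,S_A^{-\bv}(\rho)&=\psi^2\chi(\bk)\,e^{-\pi i\la\bk,\bv\ra},\label{eq:product}\\
S_A^\bv(\rho)/S_A^{-\bv}(\rho)&=\exp\bigl(\sgn(\gamma)\,Z_{X_\rho,\varepsilon}'(0)\bigr)>0.\label{eq:quotient}
\end{align}
\end{thm}

We start with a reduction. Call a function $R$ \emph{negligible} if it is holomorphic and nonzero near $\rho$; then $R(A\tau)/R(\tau)\to1$ as $\tau\to\rho$. Each factor $1-e(a\tau-v_1)$ with $a\in v_2+\Z$ is negligible, because $\rho$ is irrational and $\bv\notin\Z^2$. So $S_A^\bv(\rho)$ is the limit of
\[
F_\bv(\tau)=\frac{P_\bv(A\tau)}{P_\bv(\tau)},\qquad\text{where}\quad P_\bv(\tau)=\prod_{a\in v_2+\Z,\ a>0}\bigl(1-e(a\tau-v_1)\bigr).
\]
This depends only on $\bv$ modulo $\Z^2$. We show that $F_\bv F_{-\bv}$ and $F_\bv/F_{-\bv}$ tend to the right sides of \eqref{eq:product} and \eqref{eq:quotient}. Then $F_\bv^2$ has a nonzero limit. So does $F_\bv$, since half-discs about $\rho$ are connected.

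\subsection{The product}

Write $j=j_A(\tau)$. By \eqref{eq:eta}, the inner limit defining $S_A^\zero(\rho)$ is $j^{-1}\psi\sqrt j\,e((\tau-A\tau)/24)$, which tends to $\psi\varepsilon^{-1/2}$.

By Jacobi's triple product, $\Theta(z,\tau)=e(\tau/12-z/2)\,\varpi(z,\tau)\,\varpi(\tau-z,\tau)$ is a constant multiple of $\vartheta_1(z,\tau)/\eta(\tau)$. The transformation laws of $\vartheta_1$ \cite[Ch.~10]{Rademacher} therefore read
\begin{align*}
\Theta(z/j,A\tau)&=\psi^2\,e\bigl(\gamma z^2/(2j)\bigr)\,\Theta(z,\tau),\\
\Theta(z+\bk[\tau],\tau)&=(-1)^{k_1+k_2}\,e(-k_2^2\tau/2-k_2z)\,\Theta(z,\tau)\qquad(\bk\in\Z^2).
\end{align*}
For the Siegel functions $\theta_\bu(\tau)=e(u_2\,\bu[\tau]/2)\,\Theta(\bu[\tau],\tau)$ they become
\[
\theta_{A\bu}(A\tau)=\psi^2\theta_\bu(\tau),\qquad \theta_{\bu+\bk}=\chi(\bk)\,e^{\pi i\la\bk,\bu\ra}\,\theta_\bu .
\]
Taking $\bu=\bv$ and $\bk=A\bv-\bv$, we see that $\theta_\bv(A\tau)/\theta_\bv(\tau)$ equals the right side of \eqref{eq:product}. Since $\theta_\bv/(P_\bv P_{-\bv})$ is negligible, this is the limit of $F_\bv F_{-\bv}$.

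\subsection{Odd sums over cones}

Embed $K$ in $\R^2$ by $x\mapsto(x,x')$, and write $x$ and $x'$ also for the two coordinate functions. Let $X\not\ni0$ be a coset of any lattice $\Lambda$ in $K$, and put $\mu=1_X-1_{-X}$. Thus $\mu$ is odd, $\Lambda$-periodic, and zero on $\Lambda$. For $w_1,w_2\in K$ independent over $\Q$, let $C(w_1,w_2)$ be the closed cone they span. A primed sum over a region gives weight $\frac12$ to points of its boundary.

\begin{lem}\label{lem:cone}
Let $C=C(w_1,w_2)$, and let $\ell_1,\dots,\ell_k\colon\R^2\to\C$ be $\R$-linear maps with positive real part on $C\setminus\{0\}$. Then
\[
\zeta_C(s;\ell_1,\dots,\ell_k)=\psum_{x\in C}\mu(x)\,\ell_1(x)^{-s}\cdots\ell_k(x)^{-s}\qquad(\re s>2/k)
\]
continues meromorphically to $\re s>-1/k$ and vanishes at $s=0$. Its derivative there is $\sum_i\zeta_C'(0;\ell_i)$. The number $\zeta_C'(0;\ell)$ is continuous in $\ell$, and it is real when $\ell$ is real.
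\end{lem}

\begin{proof}
Scale $w_1,w_2$ so that they lie in $\Lambda$. Tile $C$ by translates $T$ of $\Omega=[0,1]w_1+[0,1]w_2$, and normalize area so that $\Omega$ has area $1$. Since $\mu$ vanishes at the vertices, the primed sum over $C$ is the total of the primed sums over the tiles.

Twice the centre $c_T$ of a tile lies in $\Lambda$, so $\mu$ is odd about $c_T$. Hence the primed sum of $\mu$ over $T$ is zero, and the vector $y$ below does not depend on $T$. For smooth $f$, put
\[
y=\psum_{x\in T}\mu(x)\,x,\qquad R_T(f)=\psum_{x\in T}\mu(x)f(x)-\int_T\partial_yf .
\]
If $f$ is linear, both terms of $R_T(f)$ equal $f(y)$. If $f$ is even about $c_T$, both vanish. So $R_T$ annihilates all polynomials of degree at most $2$.

Now take $f_s=\ell_1^{-s}\cdots\ell_k^{-s}$, which is homogeneous of degree $-ks$. By Taylor's theorem, $R_T(f_s)=O(|c_T|^{-3-k\re s})$ for $T\ne\Omega$, locally uniformly in $s$ and the $\ell_i$. The integrals of $\partial_yf_s$ over the shells $2^{i+1}\Omega\setminus2^i\Omega$, $i\ge0$, form a geometric progression of ratio $2^{1-ks}$. Therefore, for $\re s>2/k$,
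\begin{equation}\label{eq:cont}
\zeta_C(s;\ell_1,\dots,\ell_k)=\psum_{x\in\Omega}\mu(x)f_s(x)+\sum_{T\ne\Omega}R_T(f_s)+\frac{1}{1-2^{1-ks}}\int_{2\Omega\setminus\Omega}\partial_yf_s .
\end{equation}
The series on the right converges locally uniformly for $\re s>-1/k$, which gives the continuation. At $s=0$ we have $f_0=1$, so every term vanishes. The derivative at $0$ is then obtained by replacing $f_s$ with $-\sum_i\log\ell_i$ and the factor before the integral with $-1$. This proves the statements on additivity and reality. Near $s=0$ the right side of \eqref{eq:cont} is jointly continuous in $s$ and the $\ell_i$, so the derivative is continuous by Cauchy's formula.
\end{proof}

\begin{lem}\label{lem:Z}
If $\varepsilon\ne1$ is a totally positive unit with $\varepsilon X=X$, then $Z_{X,\varepsilon}$ continues to $s=0$, and
\[
Z_{X,\varepsilon}(0)=0,\qquad Z_{X,\varepsilon}'(0)=2\,\zeta_{C(1,\varepsilon)}'(0;x)\in\R .
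\]
\end{lem}

\begin{proof}
Write $[w_1,w_2]_1=\zeta'_{C(w_1,w_2)}(0;|x|)$ if $x$ has constant sign on the cone, and $[w_1,w_2]_2=\zeta'_{C(w_1,w_2)}(0;|x'|)$ if $x'$ does. These brackets are additive when a cone is subdivided. They change sign when the cone is negated, because $\mu$ is odd. They do not change when the cone is multiplied by $\varepsilon$, since this multiplies a function vanishing at $s=0$ by $\varepsilon^{\mp s}$. In particular we may assume $\varepsilon>1$.

Replacing $x$ by $-x$ in the terms with $x'<0$ shows that $Z_{X,\varepsilon}(s)$ is the sum of $\mu(x)|xx'|^{-s}$ over the half-plane $x'>0$, modulo $\varepsilon$. Choose $w\in K$ with $w<0<w'$. The cones $C(1,\varepsilon)$ and $C(w,\varepsilon w)$, with half-weighted boundaries, are fundamental domains for the two quadrants of this half-plane. So Lemma~\ref{lem:cone} gives $Z_{X,\varepsilon}(0)=0$ and
\[
Z_{X,\varepsilon}'(0)=[1,\varepsilon]_1+[w,\varepsilon w]_1+[1,\varepsilon]_2+[w,\varepsilon w]_2 .
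\]
In the half-plane $x'>0$ the rays through $\varepsilon,1,w,\varepsilon w$ occur in that order. As $[\varepsilon,\varepsilon w]_2=[1,w]_2$, additivity gives $[1,\varepsilon]_2+[w,\varepsilon w]_2=0$. In the half-plane $x>0$ the rays through $1,\varepsilon,-\varepsilon w,-w$ occur in that order. As $[1,-w]_1=[\varepsilon,-\varepsilon w]_1$, additivity gives $[1,\varepsilon]_1-[w,\varepsilon w]_1=0$. Hence $Z_{X,\varepsilon}'(0)=2[1,\varepsilon]_1$.
\end{proof}

\subsection{The quotient}

We now complete the proof of Theorem~\ref{thm:limit}. Replacing $A$ by $A^{-1}$ inverts both sides of \eqref{eq:quotient}, so assume $\gamma>0$. For $\tau\in\HH$ put $\mu_\tau=1_{X_\tau}-1_{-X_\tau}$, a function on $\C$. Taking arguments in $[0,2\pi)$, define
\[
H(s,\tau)=\psum_{0\le\arg z\le\pi}\mu_\tau(z)\,z^{-s}\qquad(\re s>2).
\]
The points of $X_\tau\cap\HH$ form the rows $a\tau-v_1+\Z$ with $a\in v_2+\Z$, $a>0$. To each row we apply the Lipschitz formula \cite[\S37]{Rademacher}
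\[
\sum_{b\in\Z}(z+b)^{-s}=\frac{(2\pi)^se^{-\pi is/2}}{\Gamma(s)}\sum_{l\ge1}l^{s-1}e(lz)\qquad(z\in\HH,\ \re s>1).
\]
The resulting double series in $a$ and $l$ converges locally uniformly for all $s$, and $1/\Gamma(s)=s+O(s^2)$. So these rows contribute an entire function that vanishes at $s=0$, with derivative $\sum_{a,l}e(l(a\tau-v_1))/l=-\log P_\bv(\tau)$. The same applies to $-X_\tau$ and $P_{-\bv}$. Real points occur only if $v_2\in\Z$. They contribute $\frac12(1-e^{-\pi is})$ times a difference of two Hurwitz zeta functions, which is entire, vanishes at $s=0$, and does not depend on $\tau$. Thus, for a constant $c_0\ne0$,
\begin{equation}\label{eq:H}
H(0,\tau)=0,\qquad \exp\bigl(-H'(0,\tau)\bigr)=c_0\,P_\bv(\tau)/P_{-\bv}(\tau),
\end{equation}
where the prime denotes $\partial/\partial s$.

Let $j=j_A(\tau)$ and $\varphi=\arg j\in(0,\pi)$. By \eqref{eq:X}, $j^{-s}H(s,A\tau)$ is the primed sum of $\mu_\tau(z)z^{-s}$ over $\varphi\le\arg z\le\varphi+\pi$. Subtract this from $H(s,\tau)$. The common sector $[\varphi,\pi]$ cancels, and the two remaining sectors are negatives of each other. Since $\mu_\tau$ is odd,
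\begin{equation}\label{eq:sector}
H(s,\tau)-j^{-s}H(s,A\tau)=(1+e^{-\pi is})\psum_{0\le\arg z\le\varphi}\mu_\tau(z)\,z^{-s}.
\end{equation}
Let $\ell_\tau\colon\R^2\to\C$ be the $\R$-linear map sending $1,\rho\in K$ to $1,\tau$. It carries $X=X_\rho$ to $X_\tau$ and $\varepsilon$ to $j$, and it tends to the coordinate $x$ as $\tau\to\rho$. So for $\tau$ near $\rho$, the sum in \eqref{eq:sector} is the function $\zeta_C(s;\ell_\tau)$ of Lemma~\ref{lem:cone}, with $C=C(1,\varepsilon)$. Differentiating \eqref{eq:sector} at $s=0$ and using \eqref{eq:H}, we get
\[
F_\bv(\tau)/F_{-\bv}(\tau)=\exp\bigl(H'(0,\tau)-H'(0,A\tau)\bigr)=\exp\bigl(2\zeta_C'(0;\ell_\tau)\bigr).
\]
By Lemmas~\ref{lem:cone} and~\ref{lem:Z}, this tends to $\exp Z'_{X_\rho,\varepsilon}(0)>0$. Theorem~\ref{thm:limit} is proved. \qed

\subsection{Conditional algebraicity and absolute values}\label{ssec:stark}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
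Choose a nonzero ideal $\fa$ of $\OO_K$ contained in $\Z\rho+\Z$. Then $X_\rho$ is a finite union of cosets $Y\not\ni0$ of $\fa$, and $\varepsilon$ permutes them. Take $N\ge1$ such that $\varepsilon^N$ fixes each one. Then
\[
N\,Z_{X_\rho,\varepsilon}=Z_{X_\rho,\varepsilon^N}=\sum_YZ_{Y,\varepsilon^N}.
\]
Fix $Y=y+\fa$, and put $\fb=y\OO_K+\fa$ and $\fm=\fa\fb^{-1}$. The ideal $\fm$ is integral, it differs from $\OO_K$ because $y\notin\fa$, and it is prime to the integral ideal $y\fb^{-1}$. Hence $Y$ consists of those $x\in\fb$ with $x/y\equiv1\pmod\fm$. It follows that $x\mapsto x\fb^{-1}$ maps $\{x\in Y:x'>0\}$ onto the set of integral ideals in a single ray class $\A(Y)$ modulo $\fm\infty_2$. Its fibres are the orbits of
\[
U=\{u\in\OO_K^\times:u\equiv1\ (\mathrm{mod}\ \fm),\ u'>0\}.
\]
This group contains $\la\varepsilon^N\ra$ with finite index $i_Y$, by the unit theorem. The coset $-Y$ has the same $\fb$, $\fm$ and $U$. So
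\[
Z_{Y,\varepsilon^N}(s)=i_Y\Nm(\fb)^{-s}\bigl(\zeta(s,\A(Y))-\zeta(s,\A(-Y))\bigr).
\]
The left side vanishes at $s=0$ by Lemma~\ref{lem:Z}, so the factor $\Nm(\fb)^{-s}$ does not affect the derivative there. Consequently
\[
\exp\bigl(2NZ'_{X_\rho,\varepsilon}(0)\bigr)=\prod_Y\bigl(u_{\A(-Y)}/u_{\A(Y)}\bigr)^{i_Y}.
\]
The right side of \eqref{eq:product} is a root of unity. Multiplying \eqref{eq:product} by \eqref{eq:quotient} therefore shows that some positive power of $S_A^\bv(\rho)$ is a product of numbers $u_\A^{\pm1}$. Both assertions now follow from Conjecture~\ref{conj:stark}.
\end{proof}

\section{Dimensions, quadratic forms, and the phase}

This section collects the elementary facts we need about an admissible tuple $(d,r,Q)$. Write $q=hQ$, and recall that $t=n-2$ and $r_*=d-r$. The relation $nrr_*=d^2-1$ shows that $r$ is prime to $d$, and that
\begin{equation}\label{eq:parity}
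t,\ r,\ r_*\ \text{are all odd when $d$ is even.}
\end{equation}

\begin{lem}\label{lem:matrix}
There is a unique $m\ge1$ with $(r,r_*)=(r_m,r_{m+1})$. The matrix $L$ lies in $\SL_2(\Z)$ and fixes $\rho$, and $\la L^k\bp,\bp\ra=r_k\,q(\bp)$ for $k\ge1$. The matrix $A=L^{2m+1}$ satisfies
\begin{equation}\label{eq:A}
A-I=d\,(L^{m+1}-L^m),\qquad \Tr A=2+d^2(n-4)=n(r_*-r)^2-2 .
\end{equation}
\end{lem}

\begin{proof}
The pair $(r,r_*)$ solves $x^2-txy+y^2=1$. If $(x,y)$ is a solution with $0<x<y$, then $(tx-y,x)$ is a solution, and $y(tx-y)=x^2-1$ shows that $0\le tx-y<x$. This descent ends at $(0,1)$, so $m$ exists. It is unique because the $r_k$ increase.

The equation $t^2-4=h^2(b^2-4ac)$ gives $t\equiv hb\pmod2$ and $\det L=1$. Direct calculation gives $\la L\bp,\bp\ra=q(\bp)$, so $L$ fixes the roots of $Q(x,1)$. From $L+L^{-1}=tI$ we get $L^k=r_kL-r_{k-1}I$ and $L^{-k}=r_{k+1}I-r_kL$. The first of these yields $\la L^k\bp,\bp\ra=r_kq(\bp)$. Together they give $L^{m+1}-L^{-m}=d(L-I)$, which is the first identity in \eqref{eq:A}. Taking determinants gives $2-\Tr A=d^2(4-n)$. The last expression follows from $nrr_*=d^2-1$.
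\end{proof}

\begin{rmk}
In \cite{AFK}, $A_t$ is defined as a generator of the infinite cyclic group of automorphs of $Q$ congruent to $I$ modulo $d$, namely the one whose lower left entry has the sign of $a$. Our $A$ lies in this group and has lower left entry $r_{2m+1}ha$. A generator $M$ is hyperbolic and has $\Tr M=2-\det(M-I)\equiv2\pmod{d^2}$. So for $|k|\ge2$ we have $|\Tr M^k|\ge(d^2-2)^2-2>\Tr A$, since $n<d^2$. Thus $A=A_t$.
\end{rmk}

\begin{lem}\label{lem:phase}
We have $\phi_\bp=-\psi^{-1}\xi^{r_*q(\bp)}$. Consequently
\begin{equation}\label{eq:phase}
\phi_{\bp+\bu}\,\phi_\zero=\phi_\bp\,\phi_\bu\,\xi^{r_*\la\bp,(tI-2L)\bu\ra},\qquad \phi_{\bp+d\bk}=\xi^{d\la\bp,\bk\ra}\phi_\bp .
\end{equation}
\end{lem}

\begin{proof}
We must show that the sign in Definition~\ref{def:nu} is $-\xi^{dq(\bp)}$. For odd $d$ both are $-1$. For even $d$ we have $\xi^d=-1$, and $L$ has no eigenvector modulo $2$ because its trace is odd. So $q(\bp)=\la L\bp,\bp\ra$ is even exactly when $\bp\in2\Z^2$, that is, exactly when $(1+p_1)(1+p_2)$ is odd. This proves the formula.

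The first relation in \eqref{eq:phase} follows from $q(\bp+\bu)-q(\bp)-q(\bu)=\la\bp,(L^{-1}-L)\bu\ra$. For the second, take $\bu=d\bk$ and use $\xi^{d^2}=\xi^{2d}=1$ together with \eqref{eq:parity}.
\end{proof}

\section{Proof of the main theorems}

\subsection{Ghost existence}\label{ssec:ghost}

\begin{proof}[Proof of Theorem~\ref{thm:ghost}]
Let $\bp\notin d\Z^2$ and $\bv=\bp/d$. By \eqref{eq:A}, the vector $\bk$ in \eqref{eq:product} is $L^{m+1}\bp-L^m\bp$, so $\la\bk,\bv\ra=(r_*-r)q(\bp)/d$. The function $\chi$ is $1$ on $2\Z^2$ and $-1$ elsewhere, so it is invariant under $L$. It also satisfies $\chi(\bu-\bu')=\chi(\bu)\chi(\bu')(-1)^{\la\bu,\bu'\ra}$. Hence $\chi(\bk)=(-1)^{q(\bp)}$, and the right side of \eqref{eq:product} is $\psi^2\omega^{-r_*q(\bp)}=\phi_\bp^{-2}$. Since $\phi_{-\bp}=\phi_\bp$, Theorem~\ref{thm:limit} gives
\[
\nu_\bp\nu_{-\bp}=1,\qquad \nu_\bp^2=\nu_\bp/\nu_{-\bp}>0 .
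\]
So $\nu_\bp$ is real. By \eqref{eq:phase}, $\nu_{\bp+d\bk}=\xi^{d\la\bp,\bk\ra}\nu_\bp$ for all $\bk\in\Z^2$, which gives the period $\bar d$. We also have $\nu_\zero=-\varepsilon^{-1/2}$, so by \eqref{eq:A}
\begin{equation}\label{eq:nu0}
\nu_\zero+\nu_\zero^{-1}=-\sqrt{\Tr A+2}=-(r_*-r)\sqrt n .
\end{equation}

Next substitute $S_A^{\bu/d}(\rho)=\nu_\bu/\phi_\bu$ into \eqref{eq:tci}, and evaluate $\phi_{\bu-\bp}/\phi_\bu$ by \eqref{eq:phase}. Up to the constant factor $\phi_\bp/\phi_\zero$, the term indexed by $\bu$ is $\nu_\bu/\nu_{\bu-\bp}$ times $\xi$ raised to the power
\[
2r\la\bp,(\lambda I+L)\bu\ra+r_*\la\bp,(2L-tI)\bu\ra=\bigl(\kappa-d(r+t)\bigr)\la\bp,\bu\ra+2d\la\bp,L\bu\ra .
\]
By \eqref{eq:parity}, this is congruent to $\kappa\la\bp,\bu\ra$ modulo $\bar d$. The terms $\bu=\zero$ and $\bu=\bp$ add up to $(\nu_\zero+\nu_\zero^{-1})\nu_\bp$. So, by \eqref{eq:nu0}, the identity \eqref{eq:tci} says that
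\begin{equation}\label{eq:conv}
\sum_{\bu\in\mathcal I_\bp\setminus\{\zero,\bp\}}\xi^{\kappa\la\bp,\bu\ra}\,\nu_{\bp-\bu}\,\nu_\bu=(r_*-r)\sqrt n\;\nu_\bp .
\end{equation}

Put $E_\bp=D_{G^{-1}\bp}$, so that $W=\sum\nu_\bp E_\bp$. By \eqref{eq:D} and \eqref{eq:twist},
\[
E_{\bp-\bu}E_\bu=\xi^{\kappa\la\bp,\bu\ra}E_\bp,\qquad E_{\bp+d\bk}=\xi^{d\kappa\la\bp,\bk\ra}E_\bp .
\]
As $\kappa$ is odd when $d$ is even, $\nu_\bp E_\bp$ depends only on $\bp$ modulo $d$. Thus $W$ is well defined. Expand $W^2$ and group the terms by the sum of their indices modulo $d$. The zero class contributes $(d^2-1)I=nrr_*I$, and the other classes are given by \eqref{eq:conv}:
\[
W^2=nrr_*I+(r_*-r)\sqrt n\,W .
\]
Equivalently, $(W+r\sqrt n\,I)^2=d\sqrt n\,(W+r\sqrt n\,I)$, which is $\tilde\Pi^2=\tilde\Pi$. Finally $\Tr W=0$, so $\tilde\Pi$ has rank $\Tr\tilde\Pi=r$.
\end{proof}

\subsection{SIC existence}\label{ssec:live}

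\begin{proof}[Proof of Theorem~\ref{thm:live}]
The phases are roots of unity. So by Theorem~\ref{thm:circle}, each $\nu_\bp$ with $\bp\notin d\Z^2$ is algebraic and $|g(\nu_\bp)|=1$. Hence $\Pi=g(\tilde\Pi)$ is defined and is an idempotent of rank $r$, and $\overline{g(\nu_\bp)}=g(\nu_\bp)^{-1}=g(\nu_{-\bp})$. Write $g(\xi)=\xi^k$, with $k$ prime to $\bar d$. Then $g(D_\bp)=D_{(p_1,kp_2)}$, so $g(D_\bp)^\dagger=g(D_{-\bp})$. Thus taking the adjoint exchanges the terms of $g(W)$ indexed by $\bp$ and $-\bp$. Since $g(\sqrt n)=\pm\sqrt n$ is real, $\Pi$ is Hermitian.

The same formulas show that $\Pi=\frac1d\sum_\bu c_\bu D_\bu$, summed over representatives of $\Z^2/d\Z^2$, with $c_\zero=r$ and $|c_\bu|^2=1/n$ for the other $\bu$. By \eqref{eq:D}, $D_\bp D_\bu D_\bp^\dagger=\omega^{\la\bp,\bu\ra}D_\bu$. So for $\bp\notin d\Z^2$,
\[
\Tr\bigl(\Pi\,D_\bp\Pi D_\bp^\dagger\bigr)=\frac1d\sum_\bu|c_\bu|^2\,\omega^{\la\bp,\bu\ra}=\frac1d\Bigl(r^2-\frac1n\Bigr).
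\]
This is independent of $\bp$ and smaller than $r=\Tr\Pi^2$. Therefore the $d^2$ projectors $D_\bp\Pi D_\bp^\dagger$ are distinct and form an $r$-SIC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $0<r<(d-1)/2$ and that $r(d-r)$ divides $d^2-1$. Then $(d,r,Q)$ is admissible for $Q=x^2-txy+y^2$. Conjecture~\ref{conj:tcc} provides a shift $\lambda$. The integer $\kappa=r(2\lambda+t+d)$ is prime to $d$, hence to $\bar d$, so we may take $G=\operatorname{diag}(1,\kappa^{-1})$. As $\Delta$ is not a square, a suitable $g$ exists. Theorem~\ref{thm:live} now gives an $r$-SIC.

The case $r=1$ covers every $d\ge4$, and $d=1$ is trivial. For $d=2$ and $d=3$ there are the standard fiducials $\frac12\bigl(I+(D_{(1,0)}+D_{(0,1)}+D_{(1,1)})/\sqrt3\bigr)$ and the orthogonal projector onto the line spanned by $|1\ra-|2\ra$.
\end{proof}

\end{document}
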